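\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Two Critical Points on Centrally Symmetric Two-spheres]{Exactly Two Critical Points for First Nonzero Eigenfunctions on Centrally Symmetric Two-spheres of Nonnegative Curvature}
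\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a centrally symmetric Riemannian two-sphere of nonnegative Gaussian curvature, every first nonzero Laplace eigenfunction has exactly two critical points, both non-degenerate. Thus the question of Grossi and Provenzano, which Zhang recently answered in the negative for general positively curved spheres, has an affirmative answer on every smooth centrally symmetric convex surface. We also show that a positively curved counterexample with simple first eigenvalue has at most six isometries.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}

On the round two-sphere, the first nonconstant Laplace eigenfunctions are the height functions. Each has one maximum, one minimum and no other critical point. It is natural to ask how much of this picture survives a change of metric.

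All metrics are smooth unless stated otherwise, and $K$ denotes the Gaussian curvature. We write $\lambda_1$ for the smallest positive eigenvalue of $-\Delta$, and call any nonzero real function in its eigenspace a \emph{first eigenfunction}. A function on a two-sphere is \emph{perfect} if it has exactly two critical points and both are non-degenerate.

The nodal set always keeps its shape. Cheng \cite{Cheng} proved that, for any metric on $\Sp$, zero is a regular value of every first eigenfunction and the nodal set is a single circle. Critical sets of eigenfunctions are much less rigid; see \cite{BLS}. In the plane, convexity controls them in several problems. Examples are the theorem of Cabr\'e and Chanillo \cite{CC} on stable solutions, and that of De Regibus and Grossi \cite{DRG} on second Dirichlet eigenfunctions of long convex domains.

For the Neumann problem, Jerison and Nadirashvili \cite{JN} proved the hot spots conjecture on convex planar domains with two axes of symmetry. Deng, Jiang and Yang \cite{DJY} recently treated centrally symmetric convex domains, and the preprint \cite{OpenAI} excludes interior critical points on all smooth simply connected planar domains. The last two results place the extrema on the boundary but do not count them. Indeed, Miyamoto \cite{Miyamoto} found convex polygons with any number of boundary maxima.

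On closed surfaces, the counterpart of convexity is positive curvature. After studying surfaces of revolution, Grossi and Provenzano posed the following problem \cite[Open Question~3.19]{GP}.

\begin{question}\label{question}
Is every first eigenfunction of a positively curved two-sphere perfect?
\end{question}

Zhang \cite{Zhang} showed that the answer is no. By doubling Miyamoto's polygons and smoothing them, he obtained positively curved spheres on which $\lambda_1$ is simple and the eigenfunction has arbitrarily many non-degenerate local maxima. This leaves the problem of finding the spheres for which the answer is yes. The only cases known to us are those with continuous symmetry or separable variables, and their small perturbations.

Our main result is that a single discrete symmetry is enough. We call a two-sphere \emph{centrally symmetric} if it has an isometric involution without fixed points. Examples are the smooth boundaries of convex bodies $C=-C$ in $\R^3$, and the double covers of projective planes.

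\begin{theorem}\label{thm:main}
Let $(M,g)$ be a centrally symmetric two-sphere with $K\ge0$. Then every first eigenfunction has exactly two critical points. Both are non-degenerate, and the involution exchanges them.
\end{theorem}

No pinching of the curvature is assumed, and $\lambda_1$ may be multiple. When its multiplicity takes the largest value allowed by \cite{Cheng}, we obtain a smooth analogue of Lov\'asz's construction of convex polytopes from null spaces of Schr\"odinger operators on planar graphs \cite{Lovasz}.

\begin{corollary}\label{cor:embedding}
In the setting of Theorem~\ref{thm:main}, suppose that $\lambda_1$ has multiplicity three, and let $u_1,u_2,u_3$ be a basis of the eigenspace. Then $(u_1,u_2,u_3)$ embeds $M$ in $\R^3$ as a convex surface of positive Gaussian curvature.
\end{corollary}

The method applies to other symmetries as well, and it shows that counterexamples to Question~\ref{question} with simple $\lambda_1$ have very few of them.

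\begin{theorem}\label{thm:symmetries}
Let $(M,g)$ be a two-sphere with $K>0$, and let $u$ be a first eigenfunction. Then $u$ is perfect in each of the following cases:
\begin{enumerate}
\item[(a)] $u\circ\sigma=-u$ for some isometry $\sigma$;
\item[(b)] $u\circ\sigma=u$ for some orientation-preserving isometry $\sigma$ of order at least four, possibly infinite.
\end{enumerate}
If $\lambda_1$ is simple and its eigenfunction is not perfect, then $(M,g)$ has at most six isometries.
\end{theorem}

The hypotheses of Theorem~\ref{thm:main} cannot be relaxed in the obvious ways. Proposition~\ref{prop:examples} shows that the theorem fails under the bound $K\ge-\delta\lambda_1$ for every $\delta>0$. It also fails if the involution is replaced by an arbitrary isometry without fixed points. The same proposition shows that (b) fails for order two. We do not know whether (b) holds for order three.

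\subsection{Strategy for the proof}

We deform $g$ to the round metric, keeping the symmetry and the sign of the curvature. Deformation arguments of this kind go back to Jerison and Nadirashvili \cite{JN}. The task is to show that an eigenfunction $u$ which is a limit of perfect functions has no degenerate critical point. In planar problems this is usually done by differentiating $u$ along Killing fields, which are not available here. We use two other tools.

The first is the classical $P$-function $P=\frac12(|\nabla u|^2+\lambda u^2)$; see \cite{Sperb,LY}, and \cite{GP} for its use in counting critical points. Away from the critical set of $u$, the field
\[
W=\frac{\nabla P}{|\nabla u|^2}\qquad\text{satisfies}\qquad\dv W=K.
\]
We regard $W$ as a flow whose source is the curvature. Its total flux is $4\pi$, and the maximum and the minimum of $u$ absorb $2\pi$ each. The main local result is that \emph{a flux of at least $\pi$ leaves each degenerate critical point that is not a local extremum}.

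The second tool is a quadratic form $Q$ on vector fields, which is nonnegative when $\lambda=\lambda_1$ and vanishes on $\nabla u$. Such forms were brought into the hot spots problem by Rohleder \cite{Rohleder}; see also \cite{OpenAI}. We read $Q$ as the form of a magnetic Schr\"odinger operator with ground state $\nabla u$, and use the ground state representation from that theory \cite{LOC}. If $F$ is divergence-free and its fluxes are multiples of $\pi$, then $2F$ is the rotated gradient of an angle $\varphi$. Rotating $\nabla u$ through this angle changes $Q$ by
\[
4\int|\nabla u|^2\ip{F}{F-W}.
\]
So $Q$ takes a negative value if one can split off from $W$ a proper part whose fluxes are multiples of $\pi$.

One degenerate point $p$ is not enough for this, since its flux is shared between the two extrema in an arbitrary ratio. Central symmetry supplies a second point $\sigma p$ with the opposite ratio. Together the two points send exactly $\pi$ to each extremum. This is half of what each extremum absorbs, and we obtain a vector field on which $Q$ is negative.

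\subsection{Paper Organization}

Section~\ref{sec:tool} collects the identities for $W$ and $Q$. Section~\ref{sec:degenerate} studies degenerate critical points. In Section~\ref{sec:limits} we build the vector field of negative energy and set up the deformation. Section~\ref{sec:examples} contains the counterexamples outside our hypotheses, and Section~\ref{sec:proof} proves the results stated above.

\section{The vector-field tool}\label{sec:tool}

In Sections~\ref{sec:tool}--\ref{sec:limits}, $(M,g)$ is an oriented two-sphere and $u$ is a real eigenfunction,
\[
-\Delta u=\lambda u,\qquad\lambda>0.
\]
We do not assume that $\lambda=\lambda_1$. Let $J$ be the rotation by $\pi/2$. Complex numbers act on tangent vectors by $(a+ib)Y=aY+bJY$. Put
\begin{equation}\label{eq:notation}
X=\nabla u,\qquad H=\nabla X,\qquad q=|X|^2,\qquad P=\tfrac12(q+\lambda u^2),\qquad W=\frac{\nabla P}{q},
\end{equation}
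where $W$ is defined on $\{X\ne0\}$. Since $\tr H=-\lambda u$,
\begin{equation}\label{eq:gradP}
\nabla P=\bigl(H-(\tr H)I\bigr)X.
\end{equation}
In particular $|\nabla P|^2\le Cq$, and every critical point of $u$ is a critical point of $P$. At such a point, \eqref{eq:gradP} and the Cayley--Hamilton identity give
\begin{equation}\label{eq:hessP}
\Hess P=-(\det H)\,g.
\end{equation}

\begin{lemma}[Curvature as a divergence]\label{lem:div}
For every tangent vector $v$,
\begin{equation}\label{eq:current}
\ip{\nabla_vX}{JX}=-\ip{J\nabla P}{v}.
\end{equation}
On $\{X\ne0\}$, the connection form $\alpha=\ip{\nabla e}{Je}$ of $e=X/|X|$ satisfies $|\alpha|=|W|$, and
\begin{equation}\label{eq:div}
\dv W=K.
\end{equation}
Suppose that $t$ is a regular value of $P$, and that the critical points of $u$ in $\{P>t\}$ are $n$ non-degenerate local extrema. Then
\begin{equation}\label{eq:total-flux}
\int_{\{P=t\}}|W|\,d\ell=2\pi n-\int_{\{P>t\}}K\,dA.
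\end{equation}
\end{lemma}

\begin{proof}
A symmetric endomorphism of a plane satisfies $HJ+JH=(\tr H)J$. Hence $HJX=-J\nabla P$ by \eqref{eq:gradP}. Since $\ip{\nabla_vX}{JX}=\ip{v}{HJX}$, this is \eqref{eq:current}. Dividing by $q$ gives $\alpha=-\ip{JW}{\cdot}$. The structure equation $d\alpha=-K\,dA$ is then \eqref{eq:div}.

The field $X$ has index one at a non-degenerate extremum. So the integral of $\alpha$ over a shrinking circle around it tends to $2\pi$, and the flux of $W$ out of the enclosed disc tends to $-2\pi$. The divergence theorem on $\{P\ge t\}$, with these discs removed, gives \eqref{eq:total-flux}.
\end{proof}

For a vector field $Y$ of class $H^1$, define
\begin{equation}\label{eq:Q}
Q(Y)=\int_M\bigl(|\nabla Y|^2+(K-\lambda)|Y|^2\bigr)\,dA.
\end{equation}
We also write $Q$ for the associated symmetric bilinear form. Bochner's formula gives $\nabla^*\nabla X+KX=\lambda X$, that is,
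\begin{equation}\label{eq:kernel}
Q(X,Y)=0\qquad\text{for all }Y.
\end{equation}

\begin{lemma}[Positivity]\label{lem:positive}
Write $Y=\nabla a+J\nabla b$, where $a,b\in H^2(M)$ have mean zero. Then
\begin{equation}\label{eq:hodge}
Q(Y)=\int_M\bigl((\Delta a)^2-\lambda|\nabla a|^2\bigr)\,dA+\int_M\bigl((\Delta b)^2-\lambda|\nabla b|^2\bigr)\,dA.
\end{equation}
In particular, $Q\ge0$ if $\lambda=\lambda_1$.
\end{lemma}

\begin{proof}
Since $M$ carries no nonzero harmonic one-form, the Hodge theorem gives a unique such decomposition, and it is orthogonal in $L^2$. The Weitzenb\"ock formula reads
\[
\int_M\bigl(|\nabla Y|^2+K|Y|^2\bigr)=\int_M\bigl((\dv Y)^2+(\dv JY)^2\bigr).
\]
This gives \eqref{eq:hodge}. For the last assertion, expand $a$ and $b$ in eigenfunctions.
\end{proof}

\begin{lemma}[Ground state representation]\label{lem:multiplier}
For every Lipschitz function $f:M\to\mathbb C$,
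\begin{equation}\label{eq:multiplier}
Q(fX)=\int_M\Bigl(q|\nabla f|^2-2\ip{J\nabla P}{\im(\bar f\nabla f)}\Bigr)\,dA.
\end{equation}
\end{lemma}

\begin{proof}
For a unit vector $v$, we have $\nabla_v(fX)=(vf)X+f\nabla_vX$. Therefore
\[
|\nabla_v(fX)|^2=q|vf|^2+\ip{\nabla_vX}{\nabla_v(|f|^2X)}+2\im(\bar f\,vf)\,\ip{\nabla_vX}{JX}.
\]
Sum over an orthonormal basis and integrate. The middle term, together with the zeroth-order term in \eqref{eq:Q}, gives $Q(X,|f|^2X)$, which vanishes by \eqref{eq:kernel}. The last term is evaluated by \eqref{eq:current}.
\end{proof}

\section{Degenerate critical points and their flux}\label{sec:degenerate}

Let $p$ be a degenerate critical point of $u$ with $c=u(p)>0$, and put $a=\lambda c$. The eigenvalues of $H(p)$ are $-a$ and $0$. We can therefore choose isothermal coordinates centred at $p$, with
\[
g=\rho\,(dx^2+dy^2),\qquad\rho(0)=1,\qquad r^2=x^2+y^2,
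\]
in which
\begin{equation}\label{eq:local}
u_x=-ax+O(r^2),\quad u_y=O(r^2),\quad u_{xx}=-a+O(r),\quad|u_{xy}|+|u_{yy}|=O(r).
\end{equation}
Near $p$, the set $\{u_x=0\}$ is a smooth curve $x=\xi(y)$ with $\xi(y)=O(y^2)$. We have $u_x>0$ to its left and $u_x<0$ to its right. In these coordinates, $\nabla_0$ and $\Delta_0$ denote the Euclidean operators.

\subsection{Points of maximal modulus}

The inequality $P\le T$ below is the usual gradient estimate \cite{LY}. We need its equality case.

\begin{proposition}\label{prop:modulus}
Assume $K\ge0$, and put $T=\frac\lambda2\max_Mu^2$. Then $P\le T$, with equality only where $|u|$ is maximal. Every point where $|u|$ is maximal is a non-degenerate critical point.
\end{proposition}

\begin{proof}
Let $\omega=T-P$. By \eqref{eq:div},
\begin{equation}\label{eq:super}
\dv\Bigl(\frac{\nabla\omega}{q}\Bigr)\le0\qquad\text{on }\{X\ne0\}.
\end{equation}
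At critical points of $u$ we have $\omega\ge0$. If the minimum of $\omega$ were negative, the set where it is attained would lie in $\{X\ne0\}$. It would be open by the strong maximum principle, and hence equal to $M$, which is impossible. So $\omega\ge0$.

Let $N$ be the set of zeros of $\omega$ that are not non-degenerate critical points of $u$. It suffices to show that $N$ is empty. By \eqref{eq:hessP}, the excluded zeros are isolated zeros of $\omega$. Thus $N$ is closed. We claim that it is also open.

At a point of $N$ where $X\ne0$, this follows from \eqref{eq:super}. Let $p\in N$ be a degenerate critical point. Then $u(p)\ne0$, and we may assume $u(p)>0$ and use the coordinates above. By \eqref{eq:hessP}, $\omega$ vanishes to third order at $p$. As $\omega\ge0$, its cubic Taylor polynomial vanishes too, so
\begin{equation}\label{eq:fourth}
\omega=O(r^4).
\end{equation}

Consider the sector $\Sigma=\{x\ge r/2,\ 0<r\le r_0\}$, with $r_0$ small. In $\Sigma$, \eqref{eq:local} gives $q>0$ and $\nabla_0\log q=(2/x,0)+O(1)$. Inequality \eqref{eq:super} says that $L\omega\le0$, where $L=\Delta_0-\nabla_0\log q\cdot\nabla_0$. The function
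\[
b=x^{7/2}-(r/2)^{7/2}
\]
vanishes on the two straight sides of $\Sigma$. In $\Sigma$ it satisfies
\[
Lb=\tfrac74x^{3/2}-\tfrac{21}{16}(r/2)^{3/2}+O(r^{5/2})\ge\tfrac7{16}(r/2)^{3/2}+O(r^{5/2})>0.
\]
Suppose that $\omega>0$ on the arc $\Sigma\cap\{r=r_0\}$. Then $\omega\ge\delta b$ on $\partial\Sigma$ for some $\delta>0$. Since $L(\omega-\delta b)<0$, the function $\omega-\delta b$ has no interior minimum, so $\omega\ge\delta b$ in $\Sigma$. On the positive $x$-axis this contradicts \eqref{eq:fourth}.

Hence $\omega$ has zeros arbitrarily close to $p$ to the right of the curve $x=\xi(y)$. In the same way it has such zeros to the left. In a small square centred at $p$, each side of the curve is connected and contains no critical point of $u$. By \eqref{eq:super}, $\omega$ vanishes on both sides. This proves that $N$ is open.

If $N$ were nonempty, we would have $P\equiv T$. The set $\{X\ne0\}$ would then be dense, because $u$ and $P$ vanish on any open set where $X=0$. So \eqref{eq:div} would give $K\equiv0$, contrary to the Gauss--Bonnet theorem.
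\end{proof}

\subsection{The flux leaving a degenerate point}

The next result is local, and it does not use the sign of $K$. We write $B(p,\eps)$ for the open geodesic ball.

\begin{proposition}\label{prop:flux}
Let $p$ be a degenerate critical point of $u$ with $u(p)>0$, and suppose that $p$ is not a local maximum. For every $\eps>0$ there is $t_1>P(p)$ such that, for almost every $t\in(P(p),t_1)$,
\begin{equation}\label{eq:flux}
\int_{\{P=t\}\cap B(p,\eps)}|W|\,d\ell\ge\pi-\eps.
\end{equation}
\end{proposition}

\begin{proof}
We find an arc of $\{P=t\}$ along which $X$ reverses its direction.

Near $p$ we have $u(x,y)\le u(\xi(y),y)$. Since $p$ is not a local maximum, there are arbitrarily small $h\ne0$ with $u(\xi(h),h)>c$. After rotating the coordinates by $\pi$ if necessary, there are arbitrarily small such $h>0$. Below, $C$ does not depend on $h$ or $t$. Put
\[
R=[-h,h]\times[0,h],\qquad p'=(\xi(h),h),\qquad t_1=\tfrac\lambda2u(p')^2,
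\]
so that $P(p)<t_1\le P(p')$. The points $p$ and $p'$ divide $\partial R$ into two open arcs. On the left arc $\Gamma_-$ we have $u_x>0$, and on the right arc $\Gamma_+$ we have $u_x<0$.

Let $P(p)<t<t_1$. We claim that
\begin{equation}\label{eq:horizontal}
|u_y|\le C\sqrt h\,|u_x|\qquad\text{on }\partial R\cap\{P=t\}.
\end{equation}
On the bottom and the two vertical sides, $|y|\le|x|$, so \eqref{eq:horizontal} follows from \eqref{eq:local}.

On the top side, consider $E=\rho^{-1}u_x^2+\lambda u^2$. The equation $u_{xx}+u_{yy}=-\lambda\rho u$ gives
\[
E_x=(\rho^{-1})_xu_x^2-2\rho^{-1}u_xu_{yy},\qquad\text{so}\qquad|E_x|\le Ch|u_x|.
\]
Along this side, $|u_x|$ increases as one moves away from $p'$, and $|x-\xi(h)|\le C|u_x|$. Integrating from $p'$, where $E=2t_1$, we get $E\ge2t_1-Chu_x^2$. At a point of the top side where $P=t$, it follows that
\[
\rho^{-1}u_y^2=2t-E\le Chu_x^2.
\]
This proves \eqref{eq:horizontal}.

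By Sard's theorem, almost every $t$ is a regular value of $P$ and of its restrictions to the sides of $R$, and is not attained at a corner. For such $t$, the set $\{P=t\}\cap R$ is a compact one-manifold whose endpoints lie on $\Gamma_-\cup\Gamma_+$. Since $P(p)<t<P(p')$, an odd number of the endpoints lie on $\Gamma_-$. So some component $\gamma$ joins $\Gamma_-$ to $\Gamma_+$.

As $t$ is a regular value of $P$, we have $X\ne0$ on $\gamma$. Let $\vartheta$ be a continuous choice of the angle from $\partial_x$ to $X$ along $\gamma$. By \eqref{eq:horizontal} and the signs of $u_x$, the change of $\vartheta$ is within $C\sqrt h$ of an odd multiple of $\pi$.

Along $\gamma$ we have $\alpha=d\vartheta+\alpha_0$, where $\alpha_0$ is the connection form of $\rho^{-1/2}\partial_x$. The form $\alpha_0$ is smooth in the coordinate chart. Closing $\gamma$ with an arc of $\partial R$ and applying Stokes' theorem gives $|\int_\gamma\alpha_0|\le Ch$. Therefore, by Lemma~\ref{lem:div},
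\[
\int_\gamma|W|\,d\ell\ge\Bigl|\int_\gamma\alpha\Bigr|\ge\pi-C\sqrt h.
\]
Taking $h$ small proves \eqref{eq:flux}.
\end{proof}

\section{Limits of perfect functions}\label{sec:limits}

\subsection{The highest extra critical point}

\begin{lemma}\label{lem:limit}
Suppose that the eigenfunction $u$ is a $C^2$ limit of perfect functions.
\begin{enumerate}
\item[(i)] The sets $\{u\ge c\}$ and $\{u\le c\}$ are connected for every $c$.
\item[(ii)] Suppose also that $u$ has a non-degenerate global maximum $m$ and a non-degenerate global minimum $m'$, and that the set $Z$ of its other critical points is nonempty. Then, after replacing $u$ by $-u$ if necessary, there is a degenerate critical point $p\in Z$ which is not a local maximum and satisfies
\[
u(p)>0,\qquad P(p)=\max_ZP.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_j\to u$ with $u_j$ perfect. The superlevel sets of $u_j$ are connected, since each component contains a local maximum. For $\delta>0$ and large $j$,
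\[
\{u\ge c\}\subset\{u_j\ge c-\delta\}\subset\{u\ge c-2\delta\}.
\]
For small $\delta$, the last set lies in any given neighborhood of $\{u\ge c\}$. So the compact set $\{u\ge c\}$ cannot be split into two nonempty closed pieces. The same argument applies to $-u$, which proves (i).

For (ii), note that $Z$ is compact, since $m$ and $m'$ are isolated critical points. Near any isolated critical point of $u$ with nonzero index, $u_j$ has a critical point for large $j$. The two critical points of $u_j$ thus converge to $m$ and $m'$, and $Z$ contains no isolated critical point of nonzero index. In particular, all points of $Z$ are degenerate.

Suppose that $u$ vanished at a point of $Z$. By unique continuation \cite{Aronszajn}, it would vanish there to a finite order $k\ge2$. Its leading Taylor polynomial in isothermal coordinates would be harmonic, so the critical point would be isolated with index $1-k\ne0$. Hence $u\ne0$ on $Z$.

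Put $c=\max_Z|u|>0$, and choose the sign of $u$ so that $Z_c=Z\cap\{u=c\}$ is nonempty. Since $P=\lambda u^2/2$ on $Z$, the points of $Z_c$ maximize $P$ on $Z$. Suppose that they are all local maxima of $u$. Then any point of $\{u\ge c\}$ close to $Z_c$ is also a local maximum with value $c$, and so belongs to $Z_c$. Thus $Z_c$ is open and closed in $\{u\ge c\}$. It does not contain the global maximum, which contradicts (i).
\end{proof}

\subsection{A vector field of negative energy}

The following proposition is the main step. By a \emph{reflection} we mean an orientation-reversing isometric involution whose fixed set is a circle.

\begin{proposition}\label{prop:negative}
Assume $K\ge0$, and let $\sigma$ be an isometric involution with $u\circ\sigma=-u$. Suppose that $u$ is a $C^2$ limit of perfect functions, but is not perfect. Then there is a Lipschitz function $f:M\to\mathbb C$ with
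\[
Q(fX)<0.
\]
If $\sigma$ preserves orientation, one can arrange that $f\circ\sigma=f$. If $\sigma$ is a reflection, one can arrange that $f=1$ on its fixed circle.
\end{proposition}

\begin{proof}
\emph{Step 1: the levels.}
Since $u$ is odd, $\max u=-\min u$. By Proposition~\ref{prop:modulus} and Lemma~\ref{lem:limit}(i), $u$ has a unique global maximum $m$ and a unique global minimum $m'=\sigma m$, both non-degenerate. The $\sigma$-invariant function $P$ attains its maximum $T$ only at $m$ and $m'$. By \eqref{eq:hessP}, these are non-degenerate maxima of $P$.

Let $p$ be the point given by Lemma~\ref{lem:limit}(ii), and put $t_0=P(p)\in(0,T)$. The only critical points of $u$ in $\{P>t_0\}$ are $m$ and $m'$. The four points $p,\sigma p,m,m'$ are distinct, and $u$ vanishes at none of them.

Fix numbers $t_0<s_0<s_1<s_2<T$, with $s_0$ so close to $T$ that the following holds. Every $s\in[s_0,T)$ is a regular value of $P$, the set $\{P\ge s\}$ consists of two discs around $m$ and $m'$, and
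\begin{equation}\label{eq:small-caps}
\int_{\{P>s_1\}}K\,dA\le\pi.
\end{equation}

Let $\eps\in(0,1)$ be so small that the closed balls of radius $3\eps$ about the four points are disjoint embedded discs that do not meet $\{u=0\}$. In the rest of the proof, $c_0$ and $C$ denote positive constants independent of $\eps$. Choose a regular value $t\in(t_0,s_0)$ satisfying \eqref{eq:flux}. Choose $s\in(s_2,T)$ with $\{P\ge s\}\subset B(m,\eps)\cup B(m',\eps)$. Put
\[
A=\{t\le P\le s\},\qquad A_1=\{t\le P\le s_1\}.
\]
These are compact surfaces with smooth boundary, and $q>0$ on them.

Every component of $A$ meets $\{P=s\}$. Otherwise its boundary would lie in $\{P=t\}$, and the divergence theorem on that component would give $0\le\int K=-\int|W|\,d\ell<0$. For the same reason, every component of $A_1$ meets $\{P=s_1\}$.

\emph{Step 2: two measures and a potential.}
Define a nonnegative measure on $A$ by
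\[
\mu=K\,dA+|W|\,d\ell|_{\{P=t\}}.
\]
The divergence theorem on $A_1$, together with \eqref{eq:total-flux} and \eqref{eq:small-caps}, gives
\begin{equation}\label{eq:mu-mass}
\mu(A_1)=\int_{\{P=s_1\}}|W|\,d\ell\ge3\pi.
\end{equation}

Since $(1+\eps)(\pi-\eps)>\pi$, \eqref{eq:flux} allows us to choose a smooth $\sigma$-invariant function $\beta$ on $\{P=t\}$ with the following properties. It satisfies $0\le\beta\le1+\eps$, it has compact support in $B(p,\eps)\cup B(\sigma p,\eps)$, and the measure
\[
\nu=\beta|W|\,d\ell|_{\{P=t\}}
\]
gives mass exactly $\pi$ to each of these two balls. In particular, $\nu\le(1+\eps)\mu$.

Let $V$ be the space of functions in $H^1(A)$ that vanish on $\{P=s\}$. By \eqref{eq:div}, the function $s-P\in V$ satisfies
\begin{equation}\label{eq:weak-P}
\int_A\frac{\ip{\nabla(s-P)}{\nabla\zeta}}{q}\,dA=\int\zeta\,d\mu\qquad(\zeta\in V).
\end{equation}
By Step~1 and the Lax--Milgram theorem, there is a unique $\eta\in V$ with
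\begin{equation}\label{eq:weak-eta}
\int_A\frac{\ip{\nabla\eta}{\nabla\zeta}}{q}\,dA=\int\zeta\,d\nu\qquad(\zeta\in V).
\end{equation}
It is $\sigma$-invariant by uniqueness, and nonnegative by testing with its negative part. It is smooth up to the boundary, because the Dirichlet and Neumann conditions are imposed on different boundary components. Put
\[
F=-\frac{\nabla\eta}{q}\quad\text{on }A,\qquad F=0\quad\text{on }M\setminus A.
\]
The field $F$ is divergence-free in $A$. It enters $A$ through $\{P=t\}$ with flux density $\beta|W|$, so its total flux is $2\pi$. For each $s'\in[s_0,s]$, the involution exchanges the two circles of $\{P=s'\}$. Hence \emph{the flux of $F$ across each of these circles is exactly $\pi$}.

\emph{Step 3: a uniform gain.}
We claim that
\begin{equation}\label{eq:eta-lower}
\eta\ge c_0\qquad\text{on }A_1.
\end{equation}
The two annuli forming $\{s_0<P<s_2\}$ do not depend on $\eps$. On them, $\eta$ is a nonnegative solution of the fixed elliptic equation $\dv(\nabla\eta/q)=0$. The interior gradient estimate and Harnack's inequality \cite{GT} give $\max|F|\le C\min\eta$ on each circle of $\{P=s_1\}$. Since the flux across the circle is $\pi$, we get $\eta\ge c_0$ on $\{P=s_1\}$.

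Now use in \eqref{eq:weak-eta} the function $\zeta=(c_0-\eta)_+$ on $A_1$, extended by zero. This gives $-\int|\nabla\zeta|^2/q\ge0$. So $\zeta=0$ by Step~1, and \eqref{eq:eta-lower} follows.

Define
\[
G=\ip{F}{\nabla P}-q|F|^2.
\]
By \eqref{eq:weak-P} and \eqref{eq:weak-eta},
\[
\int_M\ip{F}{\nabla P}\,dA=\int\eta\,d\mu=\int(s-P)\,d\nu=2\pi(s-t),
\qquad
\int_Mq|F|^2\,dA=\int\eta\,d\nu.
\]
The measure $(1+\eps)\mu-\nu$ is nonnegative. By \eqref{eq:mu-mass}, it gives mass at least $\pi$ to $A_1$. Therefore
\begin{equation}\label{eq:gain}
\int_MG\,dA=\int\eta\,d\bigl((1+\eps)\mu-\nu\bigr)-\eps\int\eta\,d\mu\ge\pi c_0-2\pi T\eps.
\end{equation}
Completing the square and using \eqref{eq:gradP}, we also have
\begin{equation}\label{eq:G-upper}
G\le\frac{|\nabla P|^2}{4q}\le C\quad\text{on }A,\qquad G=0\quad\text{on }M\setminus A.
\end{equation}

\emph{Step 4: the test function.}
Let $U$ be the complement of the closed balls of radius $\eps$ about $p,\sigma p,m,m'$. The distributional divergence of $F$ on $M$ is a measure supported in the four open balls. It has mass $\pi$ in each of the first two, and $-\pi$ in each of the last two. Hence the bounded one-form $2\ip{JF}{\cdot}$ is weakly closed on $U$, and its periods around the four holes are $\pm2\pi$. These loops generate $H_1(U;\Z)$. So there is a locally Lipschitz map $\varphi:U\to\R/2\pi\Z$ with
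\[
\nabla\varphi=2JF.
\]

Let $\chi:M\to[0,1]$ be a $\sigma$-invariant Lipschitz function that vanishes on the four balls of radius $2\eps$, equals one outside the balls of radius $3\eps$, and satisfies $|\nabla\chi|\le1/\eps$. Put $f=\chi e^{i\varphi}$. Lemma~\ref{lem:multiplier} gives
\[
Q(fX)=\int_Mq|\nabla\chi|^2\,dA-4\int_MG\,dA+4\int_M(1-\chi^2)G\,dA.
\]
The four centres are critical points of $u$, so $q\le C\eps^2$ on the balls of radius $3\eps$. These balls have area at most $C\eps^2$. By \eqref{eq:gain} and \eqref{eq:G-upper},
\[
Q(fX)\le-4\pi c_0+C\eps.
\]
This is negative for small $\eps$.

Finally, suppose that $\sigma$ preserves orientation or is a reflection. Then it has a fixed point. All its fixed points lie in $\{u=0\}$, where $\chi=1$. Normalize $\varphi$ to vanish at one of them. Since $F$ is $\sigma$-invariant and $U$ is connected, $\varphi\circ\sigma=\varphi$ in the first case and $\varphi\circ\sigma=-\varphi$ in the second. In the second case, $f$ takes values in $\{\pm1\}$ on the fixed circle, so it equals one there.
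\end{proof}

\subsection{A continuity lemma}

By uniformization, we may take $M=\Sp$ and $g=e^{2\psi}g_0$, where $g_0$ is the round metric. The isometry group of $g$ is a compact group of conformal maps. After a conjugation, it is a subgroup of $O(3)$ that preserves $\psi$. The metrics
\begin{equation}\label{eq:path}
g_\tau=e^{2\tau\psi}g_0,\qquad0\le\tau\le1,
\end{equation}
are invariant under this group, and their curvatures satisfy
\[
K_\tau e^{2\tau\psi}=1-\tau+\tau Ke^{2\psi}.
\]
So the conditions $K\ge0$ and $K>0$ both pass from $g$ to $g_\tau$.

Let $\sigma$ be an isometry of $g$, and let $\EE$ be one of the two spaces $\{v:v\circ\sigma=v\}$ and $\{v:v\circ\sigma=-v\}$. A \emph{lowest eigenfunction in $\EE$} is a nonconstant eigenfunction in $\EE$ whose eigenvalue is as small as possible.

\begin{lemma}[Continuity]\label{lem:continuity}
Assume that $\EE$ contains a nonzero linear function. Assume also that, for each $\tau\in[0,1]$, any lowest eigenfunction of $g_\tau$ in $\EE$ that is a $C^2$ limit of perfect functions in $\EE$ is itself perfect. Then all lowest eigenfunctions of $g$ in $\EE$ are perfect.
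\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of pairs $(\tau,v)$, where $v$ is an $L^2(g_\tau)$-normalized lowest eigenfunction of $g_\tau$ in $\EE$. The corresponding eigenvalue is continuous in $\tau$ by the min--max principle. Elliptic estimates then show that $\mathcal S$ is compact in $[0,1]\times C^2(M)$.

The subset of $\mathcal S$ on which $v$ is perfect is open, and by hypothesis it is closed. Each fibre of $\mathcal S$ over $[0,1]$ is either a connected sphere or a pair $\{\pm v\}$. So in each fibre either all functions are perfect or none is. The two corresponding sets of parameters $\tau$ are compact and disjoint, and they cover $[0,1]$. The first contains $0$, since the lowest eigenfunctions of $g_0$ in $\EE$ are linear. Hence it is all of $[0,1]$.
\end{proof}

\section{Counterexamples outside the hypotheses}\label{sec:examples}

As in \cite{Zhang}, we smooth doubled polygons. Here the smoothing is conformal, and the extra extrema come from cone points of angle less than $\pi$.

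\begin{proposition}\label{prop:examples}
There are smooth metrics on $\Sp$ with each of the following properties.
\begin{enumerate}
\item[(i)] For any given $\delta>0$: the metric is centrally symmetric, $K\ge-\delta\lambda_1$, and some first eigenfunction has at least four local extrema.
\item[(ii)] $K>0$, there is an isometry of order six without fixed points, and some first eigenfunction has at least three local extrema.
\item[(iii)] $K>0$, $\lambda_1$ is simple, and its eigenfunction is invariant under two distinct commuting reflections and has at least three local extrema.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n\in\{3,4\}$, and let $a_1,\dots,a_n$ be equally spaced on the equator. For $\kappa\in[\frac12,\frac34]$ and $\eps\in[0,1]$, put
\[
\rho_{\kappa,\eps}(x)=\prod_{i=1}^n\bigl(1+\eps-\ip{x}{a_i}\bigr)^{-\kappa}.
\]
For $b>1$, we have $\Delta_{g_0}\log(b-\ip{x}{a_i})=-1+(b^2-1)(b-\ip{x}{a_i})^{-2}$. So for $\eps>0$ the metric $\rho_{\kappa,\eps}g_0$ is smooth, and
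\begin{equation}\label{eq:example-curvature}
K\rho_{\kappa,\eps}>1-\frac{n\kappa}2.
\end{equation}
The weights depend continuously on $(\kappa,\eps)$ in $L^{5/4}$. Hence the eigenvalues of $-\Delta_{g_0}v=\lambda\rho_{\kappa,\eps}v$ are continuous in $(\kappa,\eps)$. By $W^{2,r}$ estimates with $r>1$, the eigenfunctions are uniformly H\"older continuous, and the spectral subspaces of isolated groups of eigenvalues vary continuously in $C^0$.

For $(\kappa,\eps)=(2/n,0)$, the metric is a multiple of $|z^n-1|^{-4/n}|dz|^2$ in a stereographic coordinate. By the Schwarz--Christoffel formula, this is the double of a regular $n$-gon. Its first eigenfunctions are the even extensions of the first nonconstant Neumann eigenfunctions of the polygon; see \cite[Section~3]{Zhang}. For the square and for the equilateral triangle \cite{McCartin}, these form a two-dimensional space on which the rotation by $2\pi/n$ acts irreducibly. By irreducibility, $\lambda_1$ remains double for nearby parameters. The space contains a function whose vertex values are $(1,1,-1,-1)$ if $n=4$, and $(2,-1,-1)$ if $n=3$.

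Next let $\eps=0$ and $\kappa>\frac12$, and let $v$ be an eigenfunction with $\lambda>0$ and $v(a_i)\ne0$. We claim that $a_i$ is a strict local extremum of $v$. In a conformal coordinate $z$ centred at $a_i$, the H\"older continuity of $v$ gives
\[
-\Delta_0v=c\,v(a_i)|z|^{-2\kappa}+O(|z|^{\theta-2\kappa})
\]
for some $c>0$ and $0<\theta<2\kappa-1$. By $W^{2,r}$ estimates, the function $v+c\,v(a_i)(2-2\kappa)^{-2}|z|^{2-2\kappa}$ is H\"older continuous with an exponent larger than $2-2\kappa$. This proves the claim. Strict local extrema yield nearby local extrema of every uniformly close function, so they persist for small $\eps>0$.

For (i), take $n=4$, then $\kappa$ slightly larger than $\frac12$, and then $\eps>0$ small. The metric is invariant under $x\mapsto-x$. We have $K\ge-3^4(2\kappa-1)$ by \eqref{eq:example-curvature}, while $\lambda_1$ stays bounded away from zero.

For (ii), take $n=3$, $\kappa=\frac23$ and $\eps>0$ small. Then $K>0$ by \eqref{eq:example-curvature}. The required isometry is the rotation by $2\pi/3$ composed with the reflection in the equator.

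For (iii), start from the metric $g$ of (ii). Let $v,w$ be orthonormal first eigenfunctions that are respectively even and odd under the reflection fixing $a_1$ and the poles. Both are even under the reflection in the equator, and $v$ has a local extremum near each $a_i$. The metrics $(1+\tau(v^2-w^2))g$ keep both reflections, and have $K>0$ for small $\tau$. The two eigenvalue branches issuing from $\lambda_1$ have initial derivatives
\[
-\lambda_1\int(v^2-w^2)v^2\,dA\qquad\text{and}\qquad-\lambda_1\int(v^2-w^2)w^2\,dA.
\]
The first is smaller by $\lambda_1\int(v^2-w^2)^2\,dA$, which is positive because $w(a_1)=0\ne v(a_1)$. So for small $\tau>0$ the first eigenvalue is simple. Its eigenfunction is even under both reflections and uniformly close to $v$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We use the normalization made before \eqref{eq:path}. Recall that, by Cheng's theorem, a first eigenfunction $u$ has no critical point on its nodal set, and the sets $\{u\ge0\}$ and $\{u\le0\}$ are closed discs.

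\begin{proof}[Proof of Theorem~\ref{thm:main}]
The only involution in $O(3)$ without fixed points on $\Sp$ is $\sigma=-I$. Let $\EE$ be the space of odd functions.

Every first eigenfunction of $g_\tau$ lies in $\EE$. Otherwise its even part would be a first eigenfunction $v$. Then $\sigma$ would map the disc $\{v\ge0\}$ to itself, and would have a fixed point by Brouwer's theorem. (For planar domains, oddness was proved by Kennedy \cite{Kennedy}.) Thus the lowest eigenfunctions of $g_\tau$ in $\EE$ are exactly its first eigenfunctions.

Suppose that one of them is a $C^2$ limit of perfect functions, but is not perfect. Since $K_\tau\ge0$, Proposition~\ref{prop:negative} gives a vector field on which $Q$ is negative. This contradicts Lemma~\ref{lem:positive}. Hence Lemma~\ref{lem:continuity} applies, and all first eigenfunctions of $g$ are perfect. They are odd, so $\sigma$ exchanges the maximum and the minimum.
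\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:embedding}]
Let $\Psi=(u_1,u_2,u_3)$. If $d\Psi_p$ had rank at most one, the first eigenfunctions with a critical point at $p$ would form a space of dimension at least two. One of them would also vanish at $p$, which is impossible. So $\Psi$ is an immersion.

Let $N$ be a unit normal of $\Psi$ at $p$. The second fundamental form at $p$ is the Hessian of $\ip{N}{\Psi}$. This function is a first eigenfunction with a critical point at $p$, so its Hessian is definite by Theorem~\ref{thm:main}. Thus $\Psi$ has positive Gaussian curvature. By Hadamard's theorem, an immersion of a closed connected surface with positive Gaussian curvature is an embedding onto the boundary of a convex body.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetries}]
We first reduce to four kinds of isometries. Elements of finite order are dense in the closure of the group generated by $\sigma$. So we may assume that $\sigma$ has finite order, still at least four in case (b). In case (a), after passing to an odd power, we may assume that the order is a power of two.

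Suppose that in case (a) the order is at least four. Then $\sigma^2$ is a nontrivial rotation that preserves $u$, so it has a fixed point in each of the discs $\{u\ge0\}$ and $\{u\le0\}$. Its fixed points are critical points of $u$, so they are not on the nodal set. Therefore $\sigma$ exchanges the two poles of $\sigma^2$, and so it reverses orientation.

We are left with the following cases.
\begin{enumerate}
\item $\sigma=-I$, and $u$ is odd.
\item $\sigma$ is a rotation by $\pi$, and $u$ is odd.
\item $\sigma$ is a reflection, and $u$ is odd.
\item $\sigma$ has finite order $k\ge4$. Either it is a rotation and $u$ is invariant, or it reverses orientation, $k$ is a power of two, and $u$ is odd.
\end{enumerate}
Case (1) is Theorem~\ref{thm:main}. In the other cases, let $\EE$ be the space of functions with the same symmetry as $u$. It contains a nonzero linear function, and $u$ is a lowest eigenfunction in $\EE$. So it suffices to check the second hypothesis of Lemma~\ref{lem:continuity}.

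From now on, let $u$ denote a lowest eigenfunction of $g_\tau$ in $\EE$ that is a $C^2$ limit of perfect functions in $\EE$. We use the notation \eqref{eq:notation} for $g_\tau$, and suppose that $u$ is not perfect.

\emph{Case} (2). Let $f$ be given by Proposition~\ref{prop:negative}, with $f\circ\sigma=f$. Since $\sigma_*X=-X$ and $\sigma_*$ commutes with $J$, the field $Y=fX$ satisfies $\sigma_*Y=-Y$. By uniqueness of the Hodge decomposition, the functions $a$ and $b$ in Lemma~\ref{lem:positive} are odd. As $\lambda$ is the smallest eigenvalue on odd functions, \eqref{eq:hodge} gives $Q(Y)\ge0$. This is a contradiction.

\emph{Case} (3). Here $\lambda$ is the first Dirichlet eigenvalue of each of the two discs bounded by the fixed circle. Let $f$ be given by Proposition~\ref{prop:negative}, with $f=1$ on that circle, and put $Y=(f-1)X$. By \eqref{eq:kernel}, $Q(Y)=Q(fX)<0$. On the other hand, $|Y|$ vanishes on the circle. Since $|\nabla|Y||\le|\nabla Y|$ and $K_\tau\ge0$,
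\[
Q(Y)\ge\int_M\bigl(|\nabla|Y||^2-\lambda|Y|^2\bigr)\,dA\ge0,
\]
which is again a contradiction.

\emph{Case} (4). The orbit of every point other than the two poles has $k$ elements. Every function in $\EE$ is invariant under the nontrivial rotation $\sigma^2$, so it has critical points at the poles. The poles are therefore the global extrema of the approximating perfect functions, and hence they are global extrema of $u$.

They are non-degenerate. If $\sigma$ is a rotation, the Hessian at each pole is a multiple of the metric, and its trace $-\lambda u$ is nonzero. If $u$ is odd, Proposition~\ref{prop:modulus} applies.

Let $p$ be given by Lemma~\ref{lem:limit}(ii), and put $t_0=P(p)$. The functions $P$ and $|W|$ are $\sigma$-invariant, so \eqref{eq:flux} holds at each of the $k$ points of the orbit of $p$. For $t>t_0$, formula \eqref{eq:total-flux} holds with $n\le2$. Hence, for small $\eps$ and almost every $t>t_0$ close to $t_0$,
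\[
k(\pi-\eps)\le\int_{\{P=t\}}|W|\,d\ell\le4\pi-\int_{\{P>t\}}K_\tau\,dA.
\]
Letting $t\downarrow t_0$ and then $\eps\downarrow0$, we get $\int_{\{P>t_0\}}K_\tau\,dA\le0$. But $K_\tau>0$, and the open set $\{P>t_0\}$ is nonempty because $p$ is not a local maximum of $u$. This contradiction completes the proof of (a) and (b).

Finally, suppose that $\lambda_1$ is simple and that its eigenfunction $u$ is not perfect. Every isometry sends $u$ to $\pm u$, and by (a) the sign is always $+$. The orientation-preserving isometries thus form a compact group acting faithfully and conformally on the disc $\{u>0\}$. Such a group is isomorphic to a closed subgroup of $SO(2)$. By (b), it has at most three elements. So the full isometry group has at most six.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aronszajn}
N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.

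\bibitem{BLS}
L. Buhovsky, A. Logunov and M. Sodin, \emph{Eigenfunctions with infinitely many isolated critical points}, Int. Math. Res. Not. IMRN (2020), no.~24, 10100--10113.

\bibitem{CC}
X. Cabr\'e and S. Chanillo, \emph{Stable solutions of semilinear elliptic problems in convex domains}, Selecta Math. (N.S.) \textbf{4} (1998), 1--10.

\bibitem{Cheng}
S.-Y. Cheng, \emph{Eigenfunctions and nodal sets}, Comment. Math. Helv. \textbf{51} (1976), 43--55.

\bibitem{DJY}
H. Deng, X. Jiang and X. Yang, \emph{Near-boundary rigidity and strict maximum modulus for Neumann eigenfunctions on convex planar domains}, arXiv:2610.18546 (2026).

\bibitem{DRG}
F. De Regibus and M. Grossi, \emph{On the number of critical points of the second eigenfunction of the Laplacian in convex planar domains}, J. Funct. Anal. \textbf{283} (2022), 109496.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

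\bibitem{GP}
M. Grossi and L. Provenzano, \emph{On the critical points of semi-stable solutions on convex domains of Riemannian surfaces}, Math. Ann. \textbf{389} (2024), 3447--3470.

\bibitem{JN}
D. Jerison and N. Nadirashvili, \emph{The ``hot spots'' conjecture for domains with two axes of symmetry}, J. Amer. Math. Soc. \textbf{13} (2000), 741--772.

\bibitem{Kennedy}
J. B. Kennedy, \emph{A toy Neumann analogue of the nodal line conjecture}, Arch. Math. (Basel) \textbf{110} (2018), 261--271.

\bibitem{LOC}
R. Lavine and M. O'Carroll, \emph{Ground state properties and lower bounds for energy levels of a particle in a uniform magnetic field and external potential}, J. Math. Phys. \textbf{18} (1977), 1908--1912.

\bibitem{LY}
P. Li and S.-T. Yau, \emph{Estimates of eigenvalues of a compact Riemannian manifold}, Proc. Sympos. Pure Math. \textbf{36}, Amer. Math. Soc., 1980, 205--239.

\bibitem{Lovasz}
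L. Lov\'asz, \emph{Steinitz representations of polyhedra and the Colin de Verdi\`ere number}, J. Combin. Theory Ser. B \textbf{82} (2001), 223--236.

\bibitem{McCartin}
B. J. McCartin, \emph{Eigenstructure of the equilateral triangle, Part II: The Neumann problem}, Math. Probl. Eng. \textbf{8} (2002), 517--539.

\bibitem{Miyamoto}
Y. Miyamoto, \emph{A planar convex domain with many isolated ``hot spots'' on the boundary}, Japan J. Ind. Appl. Math. \textbf{30} (2013), 145--164.

\bibitem{OpenAI}
OpenAI, \emph{Strict hot spots and absence of interior critical points on smooth simply connected planar domains}, preprint, September 2026.

\bibitem{Rohleder}
J. Rohleder, \emph{A new approach to the hot spots conjecture}, arXiv:2106.05224 (2021).

\bibitem{Sperb}
R. P. Sperb, \emph{Maximum Principles and Their Applications}, Academic Press, New York, 1981.

\bibitem{Zhang}
H. Zhang, \emph{Arbitrarily many non-degenerate local maxima of first nonzero eigenfunctions on positively curved two-spheres}, arXiv:2606.26419 (2026).

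\end{thebibliography}

\end{document}
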